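\documentclass[12pt,a4paper,leqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amsmath,amssymb,mathrsfs}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\D}{\mathscr{D}}
\newcommand{\F}{\mathscr{F}}
\newcommand{\G}{\mathscr{G}}
\newcommand{\HH}{\mathscr{H}}
\newcommand{\QQ}{\mathscr{Q}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\scrT}{\mathscr{T}}
\newcommand{\si}{\sigma}
\newcommand{\w}{\widehat}
\newcommand{\eps}{\varepsilon}
\newcommand{\nof}{{L^p(\sigma;\ell^s)}}
\newcommand{\nod}{{L^{p'}(\sigma;\ell^{s'})}}
\newcommand{\nog}{{L^{q'}(\omega)}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\numberwithin{equation}{section}

\title[Two-weight inequalities between $L^p(\ell^2)$ and $L^p$]{Two-weight inequalities between $L^p(\ell^2)$ and $L^p$ in the full range of exponents}
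\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hyt\"onen and Vuorinen characterized the boundedness of a positive dyadic operator $T\colon L^p(\si;\ell^2)\to L^p(\omega)$ for $p\ge2$, and asked whether quadratic testing settles the case $1<p<2$. We show that it does not, whichever test functions are fixed in advance. A modified quadratic testing does work, and it characterizes boundedness from $L^p(\si;\ell^s)$ to $L^q(\omega)$ for all $p,q,s\in(1,\infty)$. The original conditions on single cubes suffice exactly when $q\ge\max(p,s)$. For $p\le q<s$ we complete them by an explicit potential condition, under a reverse H\"older hypothesis whose exponent is sharp.
\end{abstract}

\maketitle

\section{Introduction}

In their search for a two-weight $L^p$-theory of the Hilbert transform, Hyt\"onen and Vuorinen \cite{HV} isolated a positive dyadic operator acting on the mixed-norm space $L^p(\ell^2)$. They characterized its boundedness by testing conditions when $p\geq2$. They left the range $1<p<2$ open, with a precise question about it, and they also made a conjecture about the Hilbert transform itself. A proof of the conjecture appears in a recent preprint of Li, Sawyer, Shen and Wick \cite{LSSW}. Here we solve the problem about the positive operator, where the answer differs from the proposed one.

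The scalar-valued theory is well understood. Following Sawyer \cite{Saw}, positive dyadic operators from $L^p$ to $L^q$ were characterized by Nazarov, Treil and Volberg \cite{NTV} for $p=q=2$, by Lacey, Sawyer and Uriarte-Tuero \cite{LSU} for $p\le q$, and by Tanaka \cite{Tan} for $q<p$. Conditions valid for all exponents are due to H\"anninen, Hyt\"onen and Li \cite{HHL} and to Vuorinen \cite{Vuo}, who introduced quadratic testing. Vector-valued operators were treated by Scurry \cite{Scu} and H\"anninen \cite{Han}. Their conditions involve all bounded vector-valued functions on a cube, and their coefficients do not vary inside the cube as they do below.

We now describe the setting. Let $\si$ and $\omega$ be locally finite Borel measures on $\R^n$, and give $\R^{n+1}_+$ the measure $\si\times\eta$, where $\eta:=\sum_{k\in\Z}\delta_{2^k}$. For a function $f$ on $\R^{n+1}_+$ put $f_k:=f(\cdot,2^{-k})$ and
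$$
|f|_{\ell^s}:=\Big(\sum_{k\in\Z}|f_k|^s\Big)^{1/s},\qquad \|f\|_\nof:=\big\||f|_{\ell^s}\big\|_{L^p(\si)}.
$$
The standard dyadic lattice is $\D$, the box over $Q\in\D$ is $\w Q:=Q\times(0,\ell(Q)]$, and $\langle h\rangle^\si_Q$ is the $\si$-average of $h$ on $Q$ (zero if $\si(Q)=0$).

Fix exponents $p,q,s\in(1,\infty)$, numbers $\lambda_Q\ge0$ and a function $\mu\ge0$ on $\R^{n+1}_+$. As in \cite{HV}, we assume throughout that
$$
M_Q:=|1_{\w Q}\mu|_{\ell^{s'}}\in L^{p'}(\si),\qquad Q\in\D.
$$
The operator and its formal adjoint are
$$
Tf:=\sum_{Q\in\D}\lambda_Q\iint_{\w Q}f\mu\ud\eta\ud\si\,1_Q,\qquad
T^*g:=\sum_{Q\in\D}\lambda_Q\int_Qg\ud\omega\,1_{\w Q}\mu .
$$
Keeping only the subcubes of $Q$ in these sums gives $T_Q$ and $T_Q^*$. We write $\|T\|\in[0,\infty]$ for the norm of $T\colon L^p(\si;\ell^s)\to L^q(\omega)$. The case considered in \cite{HV} is $s=2$, $q=p$.

Let $\varphi_Q:=M_Q^{p'-s'}\mu^{s'-1}1_{\w Q}$, and let $\T$ and $\T^*$ be the best constants in
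\begin{equation}\label{sawyer}
\|T_Q\varphi_Q\|_{L^q(\omega)}\le\T\|\varphi_Q\|_\nof,\qquad
\|T_Q^*1_Q\|_\nod\le\T^*\omega(Q)^{1/q'}.
\end{equation}
Here and below, a product with a vanishing factor is zero. The main theorem of \cite{HV} says that $\|T\|\simeq\T+\T^*$ if $s=2$ and $q=p\ge2$.

Say that $T$ satisfies \emph{quadratic testing on a family} $\{\theta_Q\}$ if
\begin{equation}\label{quad}
\Big\|\Big(\sum_Q|c_QT_Q\theta_Q|^2\Big)^{1/2}\Big\|_{L^q(\omega)}
\le C\Big\|\Big(\sum_Q|c_Q\theta_Q|^2\Big)^{1/2}\Big\|_\nof
\end{equation}
for all scalars $c_Q$, and similarly for $T^*$ with the dual norms. Question 4.1 of \cite{HV} asks whether, for $s=2$ and $q=p<2$, boundedness follows from quadratic testing of $T$ on $\{\varphi_Q\}$ and of $T^*$ on $\{1_Q\}$. It is remarked there that other test functions might be needed.

The function $\varphi_Q$ is the extremizer in H\"older's inequality for $1_{\w Q}\mu$. Our modification is to take the extremizer for a whole sequence $\{a_Q1_{\w Q}\mu\}_Q$ at once. For a finitely supported sequence $a=\{a_Q\}_{Q\in\D}$ of non-negative numbers, define
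\begin{equation}\label{phia}
M_a:=\Big(\sum_Q(a_QM_Q)^{s'}\Big)^{1/s'},\qquad
\varphi^a_Q:=M_a^{p'-s'}(a_Q\mu)^{s'-1}1_{\w Q}.
\end{equation}
If $a$ has a single non-zero term, or if $p=s$, then $\varphi_Q^a$ is a constant multiple of $\varphi_Q$.

\begin{theorem}\label{thm:main}
Let $p,q,s\in(1,\infty)$. Let $\scrT$ and $\scrT^*$ be the best constants such that
\begin{align}
\Big\|\Big(\sum_Q(T_Q\varphi_Q^a)^2\Big)^{1/2}\Big\|_{L^q(\omega)}
&\le\scrT\Big\|\Big(\sum_Q(\varphi^a_Q)^2\Big)^{1/2}\Big\|_\nof,\label{test1}\\
\Big\|\Big(\sum_Q(a_QT^*_Q1_Q)^2\Big)^{1/2}\Big\|_\nod
&\le\scrT^*\Big\|\Big(\sum_Q(a_Q1_Q)^2\Big)^{1/2}\Big\|_\nog\label{test2}
\end{align}
for all finitely supported non-negative sequences $a$. Then $\|T\|\simeq\scrT+\scrT^*$.
\end{theorem}

The second theorem concerns conditions that involve one cube at a time. Suppose that $p\le q<s$, and put
$$
\frac1v:=\frac1q-\frac1s,\qquad \mathrm d\nu:=\mu^{s'}\ud\eta\ud\si,\qquad
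\Gamma_R:=\sum_{R'\subset R}\lambda_{R'}\nu(\w{R'})\omega(R').
$$
Omitting terms with a zero denominator, define the local Wolff potentials
$$
W_Q:=\sum_{R\subset Q}\lambda_R\omega(R)\Big(\frac{\Gamma_R}{\omega(R)}\Big)^{q-1}1_{\w R},\qquad
W^*_Q:=\sum_{R\subset Q}\lambda_R\nu(\w R)\Big(\frac{\Gamma_R}{\nu(\w R)}\Big)^{s'-1}1_{R},
$$
and let $\mathcal W$ be the best constant in
\begin{equation}\label{wolff}
\|W_Q^{1/q}\|_{L^v(\nu)}+\|(W_Q^*)^{1/s'}\|_{L^v(\omega)}\le\mathcal W\,\si(Q)^{1/p-1/s},\qquad Q\in\D.
\end{equation}

\begin{theorem}\label{thm:cubes}
\textup{(a)} If $q\ge\max(p,s)$, then $\|T\|\simeq\T+\T^*$. For every other triple of exponents the estimate $\|T\|\lesssim\T+\T^*$ fails in general.

\textup{(b)} Let $p\le q<s$. Suppose that there are $u\in(p',\infty)$, $A\ge1$ and an integer $m\ge0$ such that
\begin{equation}\label{RH}
\big(\langle\mu_k^u\rangle^\si_R\big)^{1/u}\le A\big(\langle\mu_k^{s'}\rangle^\si_R\big)^{1/s'},
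\qquad k\in\Z,\ R\in\D,\ \ell(R)=2^{-k-m}.
\end{equation}
Then $\|T\|\simeq_{u,A,m}\T+\T^*+\mathcal W$. This statement is false for $u=p'$.
\end{theorem}

Condition \eqref{RH} holds for every $\si$ when $\mu_k$ is constant on the dyadic cubes of side length $2^{-k-m}$. This covers the Littlewood--Paley situation, in which the $\mu_k$ are absolute values of martingale differences. For such $\mu$, with $s=2$ and $q=p<2$, the operator is therefore bounded if and only if \eqref{sawyer} holds and
$$
\int W_Q^{2/(2-p)}\ud\nu+\int(W_Q^*)^{p/(2-p)}\ud\omega\le C\si(Q),\qquad Q\in\D.
$$
For general $\mu$, testing on single cubes is still enough after a change of density; see Proposition \ref{prop:density}.

The third theorem shows that the test functions in \eqref{test1} cannot be replaced by a fixed family. Let $\D_0$ be the set of dyadic subintervals of $[0,1)$.

\begin{theorem}\label{thm:no}
Let $n=1$, $s=2$ and $q=p\in(1,2)$. There are finite measures $\si,\omega$ on $[0,1)$ and a function $\mu\in L^{p'}(\si;\ell^2)$, supported in the box over $[0,1)$, with the following property. Given any families
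$$
\{\theta_Q\}_{Q\in\D_0}\subset L^p(\si;\ell^2),\qquad\{\vartheta_Q\}_{Q\in\D_0}\subset L^{p'}(\omega),
$$
there are coefficients $\lambda_Q\ge0$, vanishing outside $\D_0$, such that $T$ satisfies quadratic testing on $\{\theta_Q\}$, $T^*$ satisfies quadratic testing on $\{\vartheta_Q\}$, and $\|T\|=\infty$.
\end{theorem}

The choice $\theta_Q=\varphi_Q$, $\vartheta_Q=1_Q$ answers \cite[Question 4.1]{HV} in the negative. Indeed, an interval outside $\D_0$ adds nothing to those conditions: either $T_Q=0$, or $T_Q$, $\varphi_Q$ and $1_Q$ agree almost everywhere with the corresponding objects for $[0,1)$.

The proof in \cite{HV} uses parallel stopping cubes \cite{LSSU,Hyt} for $f$ and $g$, and the restriction $p\ge2$ comes from a Carleson embedding for $f$. We do not decompose $f$. Instead we stop first according to the averages of $g$ and then according to the growth of $T^*g$, a discrete form of Sawyer's level set argument \cite{Saw}. This is done in Section \ref{sec:stop}. The three theorems are proved in Sections \ref{sec:main}--\ref{sec:no}, and Section \ref{sec:disc} discusses what changes at $p=2$.

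The constants implicit in $\lesssim$ and $\simeq$ depend only on $p,q,s$ and on the parameters shown as subscripts.

\section{An embedding estimate}\label{sec:stop}

In Sections \ref{sec:stop}--\ref{sec:cubes} we abbreviate
$$
r:=p',\qquad t:=s',\qquad\|Z\|_X:=\|Z\mu\|_{L^r(\si;\ell^t)}.
$$
We also write $Ug:=\sum_Q\lambda_Q\int_Qg\ud\omega\,1_{\w Q}$, with localized version $U_Q$, so that $T^*g=\mu Ug$. An upper bound for $\|T\|$ amounts to a bound for $\|Ug\|_X$, where $0\le g\in L^{q'}(\omega)$. Fix such a $g$.

Replacing some coefficients $\lambda_Q$ by zero does not increase the testing constants. By monotone convergence we may thus assume, when proving upper bounds, that $\QQ:=\{Q:\lambda_Q>0\}$ is finite and that $\omega(Q)>0$ for $Q\in\QQ$. The maximal cubes of $\QQ$ are called \emph{top cubes}.

\subsection*{Stopping cubes}
Each of our stopping families starts from the top cubes and is generated by a rule for choosing children. For such a family $\G$, we let $\pi_\G Q$ be its smallest member containing $Q$.

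In the first family $\G$, the children of $G$ are the maximal $Q\in\QQ$ with $Q\subset G$ and $\langle g\rangle^\omega_Q>2\langle g\rangle_G^\omega$. Put $c_G:=\langle g\rangle^\omega_G$. The function $\tilde g:=\sum_{G\in\G}c_G1_G$ is at most twice the dyadic maximal function of $g$ with respect to $\omega$, so
\begin{equation}\label{gtilde}
\|\tilde g\|_\nog\lesssim\|g\|_\nog .
\end{equation}
Consequently, whenever $\tilde g=\sum_ig_i$ with $g_i\ge0$,
\begin{equation}\label{pieces}
\sum_i\|g_i\|_\nog^{q'}\le\|\tilde g\|_\nog^{q'}\lesssim\|g\|_\nog^{q'}.
\end{equation}
Define
$$
V_G:=c_G\sum_{Q\in\QQ:\ \pi_\G Q=G}\lambda_Q\omega(Q)1_{\w Q},\qquad V:=\sum_{G\in\G}V_G,\qquad V^*:=\max_{G\in\G}V_G.
$$
Then
\begin{equation}\label{UV}
Ug\le2V,\qquad V_G\le U_G(c_G1_G).
\end{equation}
If $G,G'\in\G$ and $G\subsetneq G'$, each cube in the sum defining $V_{G'}$ either contains $G$ or misses it. Thus $V_{G'}$ is constant on $\w G$, and we may define
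$$
a_G:=\text{the value of }\sum_{G'\in\G:\ G'\supsetneq G}V_{G'}\text{ on }\w G .
$$
For a top cube $a_G=0$.

In the second family $\F\subset\G$, the children of $F$ are the maximal $G\in\G$ with $G\subsetneq F$ and $a_G>2a_F$. Hence $a_G\le2a_{\pi_\F G}$ for all $G\in\G$. A child $F'$ of $F$ is called \emph{slow} if $a_{F'}\le4a_F$, and \emph{fast} otherwise. For $F\in\F$ put
$$
E_F:=\bigcup_{F'\text{ slow child of }F}\w{F'},\qquad g_F:=\sum_{G\in\G:\ \pi_\F G=F}c_G1_G .
$$
Note that $\sum_Fg_F=\tilde g$.

\begin{lem}\label{lem:stop}
The following pointwise estimates hold.
\begin{enumerate}
\item[(i)] $V\le V^*+2\max_{F\in\F}a_F1_{\w F}$.
\item[(ii)] $a_F\le U_Fg_F$ on $E_F$.
\item[(iii)] If $F'$ is fast and $G$ is its parent in $\G$, then $a_{F'}\le2V_G$ on $\w{F'}$.
\end{enumerate}
\end{lem}

\begin{proof}
If $G\in\G$ is minimal with $z\in\w G$, then $V(z)=V_G(z)+a_G\le V^*(z)+2a_{\pi_\F G}$. This gives (i).

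Let $F'$ be a child of $F$. Every $G\in\G$ with $F'\subsetneq G\subset F$ has $\pi_\F G=F$. By \eqref{UV}, we have on $\w{F'}$
$$
a_F\le a_{F'}-a_F=\sum_{G\in\G:\ F'\subsetneq G\subset F}V_G\le U_Fg_F,
$$
which gives (ii). If $F'$ is fast and $G$ is its parent in $\G$, then $a_G\le2a_F<a_{F'}/2$. Since $a_{F'}=a_G+V_G$ on $\w{F'}$, (iii) follows.
\end{proof}

The next estimate replaces the Carleson embedding of \cite{HV}. It places no restriction on $s$.

\begin{prop}\label{prop:emb}
Let $p\le q$. There is a finite family $\{Z_i\}$ of non-negative linear combinations of the functions $1_{\w Q}$, $Q\in\QQ$, which contains every $V_G$ and satisfies
$$
V\le3\max_iZ_i,\qquad\Big(\sum_i\|Z_i\|_X^{q'}\Big)^{1/q'}\lesssim(\T+\T^*)\|g\|_\nog .
$$
\end{prop}

\begin{proof}
The quantity $\|\cdot\|_X^r$ is additive for functions supported in boxes over disjoint cubes. Put $b_F:=a_F\|1_{\w F}\|_X$. We first claim that
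\begin{equation}\label{step}
\Big(\sum_{F'\text{ slow child of }F}b_{F'}^r\Big)^{1/r}\le\tfrac12b_F+C\T\|g_F\|_\nog,\qquad F\in\F.
\end{equation}
The left side is at most $4a_F\|1_{E_F}\|_X$, so we may assume that $\|1_{E_F}\|_X>\frac18\|1_{\w F}\|_X$. Consider the probability measure $\mathrm dP:=\|1_{\w F}\|_X^{-r}M_F^r\ud\si$ and the function $y:=|1_{E_F}\mu|_{\ell^t}/M_F\in[0,1]$. Our assumption says that $\|y\|_{L^r(P)}>1/8$. Therefore
$$
\|1_{\w F}\|_X^{-r}\iint_{E_F}\varphi_F\mu\ud\eta\ud\si=\int y^t\ud P\ge\int y^{\max(r,t)}\ud P\ge8^{-\max(r,t)}.
$$
Since $\|\varphi_F\|_\nof=\|1_{\w F}\|_X^{r-1}$, Lemma \ref{lem:stop}(ii) gives
$$
a_F\|1_{\w F}\|_X^r\lesssim\iint\varphi_F\,T_F^*g_F\ud\eta\ud\si=\int g_F\,T_F\varphi_F\ud\omega\le\T\|g_F\|_\nog\|1_{\w F}\|_X^{r-1}.
$$
Thus $b_F\lesssim\T\|g_F\|_\nog$. As the left side of \eqref{step} is at most $4b_F$, the claim follows.

For $G\in\G$, let $\F_{G,0}$ consist of the fast cubes whose parent in $\G$ is $G$, and let $\F_{G,k+1}$ consist of the slow children of the cubes in $\F_{G,k}$. Each of these collections consists of disjoint cubes, and every cube of $\F$ other than a top cube belongs to exactly one of them. The family $\{Z_i\}$ is formed by the functions $V_G$ and the non-zero functions among
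$$
Z_{G,k}:=\sum_{F\in\F_{G,k}}a_F1_{\w F}.
$$
Lemma \ref{lem:stop}(i) shows that $V\le3\max_iZ_i$. By \eqref{UV} and \eqref{pieces},
$$
\sum_G\|V_G\|_X^{q'}\le(\T^*)^{q'}\sum_Gc_G^{q'}\omega(G)\lesssim(\T^*)^{q'}\|g\|_\nog^{q'}.
$$
Lemma \ref{lem:stop}(iii) gives $\|Z_{G,0}\|_X\le2\|V_G\|_X$. Taking the $\ell^r$-norm of \eqref{step} over $F\in\F_{G,k}$ and using $q'\le r$, we get
$$
\|Z_{G,k+1}\|_X\le\tfrac12\|Z_{G,k}\|_X+C\T\Big(\sum_{F\in\F_{G,k}}\|g_F\|_\nog^{q'}\Big)^{1/q'}.
$$
Now take the $\ell^{q'}$-norm over $(G,k)$. The term with the factor $\frac12$ is finite and can be absorbed, and the last term is controlled by \eqref{pieces}.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

An operator $B$ with a non-negative kernel satisfies, by Minkowski's inequality,
\begin{equation}\label{mink}
\Big(\sum_i|Bf_i|^2\Big)^{1/2}\le B\Big[\Big(\sum_i|f_i|^2\Big)^{1/2}\Big].
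\end{equation}
This gives $\scrT,\scrT^*\le\|T\|$.

For the converse we use the construction of Section \ref{sec:stop}. By \eqref{UV}, \eqref{test2} and \eqref{gtilde},
\begin{equation}\label{Vstar}
\|V^*\|_X\le\Big\|\Big(\sum_G(c_GT_G^*1_G)^2\Big)^{1/2}\Big\|_{L^r(\si;\ell^t)}\lesssim\scrT^*\|g\|_\nog .
\end{equation}
Let $a$ be the sequence $\{a_F\}_{F\in\F}$, extended by zero outside $\F$, and put
$$
\mathcal N:=\|M_a\|_{L^r(\si)}=\Big\|\Big(\sum_{F\in\F}a_F^t1_{\w F}\Big)^{1/t}\Big\|_X<\infty .
$$
Lemma \ref{lem:stop}(i) gives $\|Ug\|_X\le2\|V^*\|_X+4\mathcal N$, so it remains to bound $\mathcal N$. Write
$$
\mathcal N^r=\sum_{F\in\F}\int M_a^{r-t}(a_FM_F)^t\ud\si=:I+II,
$$
where $I$ is the sum over the fast cubes and $II$ is the sum over the slow ones. The top cubes contribute nothing.

\subsection*{Estimate for $I$}
The numbers $a_F$ at least double along each chain in $\F$. Hence Lemma \ref{lem:stop}(iii) implies
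$$
\Big(\sum_{F\text{ fast}}a_F^t1_{\w F}\Big)^{1/t}\le2\max_{F\text{ fast}}a_F1_{\w F}\le4V^*.
$$
The function $M':=(\sum_{F\text{ fast}}(a_FM_F)^t)^{1/t}$ therefore has $\|M'\|_{L^r(\si)}\le4\|V^*\|_X$. Since also $M'\le M_a$, we obtain from \eqref{Vstar}
$$
I=\int M_a^{r-t}(M')^t\ud\si\le\int M_a^{r-1}M'\ud\si\lesssim\mathcal N^{r-1}\scrT^*\|g\|_\nog .
$$

\subsection*{Estimate for $II$}
Group the slow cubes by their parents in $\F$ and use Lemma \ref{lem:stop}(ii):
\begin{align*}
II&\le4^t\sum_{F\in\F}a_F\iint_{E_F}\varphi_F^a\mu\ud\eta\ud\si
\le4^t\sum_{F\in\F}\iint\varphi_F^a\,T_F^*g_F\ud\eta\ud\si\\
&=4^t\sum_{F\in\F}\int g_F\,T_F\varphi_F^a\ud\omega
\le4^t\|\tilde g\|_\nog\Big\|\max_{F\in\F}T_F\varphi_F^a\Big\|_{L^q(\omega)}.
\end{align*}
At a given point, the non-zero values $\varphi_F^a$ are proportional to the geometrically increasing numbers $a_F^{t-1}$. Thus
$$
\Big(\sum_F(\varphi_F^a)^2\Big)^{1/2}\lesssim\Big(\sum_F(\varphi_F^a)^s\Big)^{1/s}=:\Phi .
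$$
Because $(t-1)s=t$, we have $|\Phi|_{\ell^s}=M_a^{r-t}M_a^{t-1}=M_a^{r-1}$, and so $\|\Phi\|_\nof=\mathcal N^{r-1}$. Now \eqref{test1} and \eqref{gtilde} give $II\lesssim\mathcal N^{r-1}\scrT\|g\|_\nog$.

The two estimates show that $\mathcal N\lesssim(\scrT+\scrT^*)\|g\|_\nog$, which proves the theorem. \qed

\section{Proof of Theorem \ref{thm:cubes}}\label{sec:cubes}

The bounds $\T,\T^*\le\|T\|$ are immediate. Below, $\{Z_i\}$ is the family from Proposition \ref{prop:emb}.

\subsection*{The range $q\ge\max(p,s)$}
Since $q'\le t$, we have pointwise
$$
|V\mu|_{\ell^t}\le3\Big(\sum_i|Z_i\mu|_{\ell^t}^t\Big)^{1/t}\le3\Big(\sum_i|Z_i\mu|_{\ell^t}^{q'}\Big)^{1/q'}.
$$
Since $q'\le r$, the triangle inequality in $L^{r/q'}(\si)$ then gives
$$
\|Ug\|_X\le6\Big(\sum_i\|Z_i\|_X^{q'}\Big)^{1/q'}\lesssim(\T+\T^*)\|g\|_\nog .
$$

\subsection*{The meaning of the potential condition}
Let $p\le q<s$, and let $\mathcal L$ be the best constant in
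\begin{equation}\label{local}
\|T_Qf\|_{L^q(\omega)}\le\mathcal L\,\si(Q)^{1/p-1/s}\|f\|_{L^s(\si;\ell^s)},\qquad Q\in\D.
\end{equation}
H\"older's inequality on $Q$ shows that $\mathcal L\le\|T\|$. We claim that $\mathcal L\simeq\mathcal W$ for every $\mu$.

The substitution $f=h\mu^{t-1}$ shows that $T_Q\colon L^s(\si;\ell^s)\to L^q(\omega)$ has the same norm as
$$
L^s(\nu)\ni h\mapsto\sum_{R\subset Q}\lambda_R\int_{\w R}h\ud\nu\,1_R\in L^q(\omega).
$$
Push $\nu$ forward by $(x,y)\mapsto(x,y/2)$ and replace $\omega$ by $\omega\times\delta_0$. These are locally finite measures on $\R^{n+1}$, and both $\w R$ and $R$ now correspond to the dyadic cube $R\times[0,\ell(R))$. We thus have a scalar positive dyadic operator from $L^s$ to $L^q$ with $1<q<s<\infty$. Tanaka's theorem \cite{Tan} (see also \cite[Theorem 1.4]{HHL}) states that, for arbitrary locally finite measures, its norm is comparable to
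$$
\|W_Q^{1/q}\|_{L^v(\nu)}+\|(W_Q^*)^{1/s'}\|_{L^v(\omega)}.
$$
This proves the claim.

\subsection*{Sufficiency in (b)}
We show that $\|V\|_X\lesssim_{u,A,m}(\T+\T^*+\mathcal L)\|g\|_\nog$. The reduction to a finite $\QQ$ does not increase $\mathcal L$.

Put $S:=\max_i|Z_i\mu|_{\ell^t}$. Since $q'\le r$,
\begin{equation}\label{S}
\|S\|_{L^r(\si)}\le\Big(\sum_i\|Z_i\|_X^r\Big)^{1/r}\lesssim(\T+\T^*)\|g\|_\nog .
\end{equation}
Each $Z_i(x,y)$ is non-increasing in $y$, and hence
\begin{equation}\label{weak}
V(x,\ell(Q))M_Q(x)\le3S(x),\qquad x\in Q\in\D.
\end{equation}
In particular $(V\mu)(x,2^{-k})\le3S(x)$ for all $k$.

Let $\rho:=(r/t)'$ and $\kappa:=(u/t)'$. Then $1<\kappa<\rho$ and $1/\rho=t(1/p-1/s)$. By duality, $\|V\|_X^t$ is the supremum of $\iint(V\mu)^th\ud\eta\ud\si$ over $h=h(x)\ge0$ with $\|h\|_{L^\rho(\si)}\le1$. Fix such an $h$ and put $d_R:=(\langle h^\kappa\rangle_R^\si)^{1/\kappa}$. Let $\HH$ be the stopping family in which the children of $H$ are the maximal $R\in\D$ with $R\subset H$ and $d_R>2d_H$. The dyadic maximal inequality in $L^{\rho/\kappa}(\si)$ shows that
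$$
\tilde h:=\sum_{H\in\HH}d_H1_H\quad\text{satisfies}\quad\sum_{H\in\HH}d_H^\rho\si(H)\le\|\tilde h\|_{L^\rho(\si)}^\rho\lesssim_u1 .
$$

If $\ell(R)=2^{-k-m}$, then $V(\cdot,2^{-k})$ is constant on $R$, and H\"older's inequality and \eqref{RH} give $\int_R\mu_k^th\ud\si\le A^td_R\int_R\mu_k^t\ud\si$. Therefore
\begin{equation}\label{corona}
\iint(V\mu)^th\ud\eta\ud\si\le2A^t\sum_{H\in\HH}d_H\iint_{\Omega_H}(V\mu)^t\ud\eta\ud\si,
\end{equation}
where $\Omega_H$ is the union of the sets $R\times\{2^m\ell(R)\}$ with $\pi_\HH R=H$.

The set $\Omega_H\setminus\w H$ lies in $m$ horizontal layers over $H$, on each of which $V\mu\le3S$. Consider next a point $z=(x,2^m\ell(R))\in\w H$, where $x\in R$ and $\pi_\HH R=H$. The cubes $Q\in\QQ$ that contribute to $V(z)$ contain $R$, and they are of three kinds.
\begin{itemize}
\item The cubes $Q\supset H$ contribute $V(x,\ell(H))$.
\item If $Q\subsetneq H\subset\pi_\G Q$, then $\pi_\G Q=\pi_\G H$. These cubes contribute at most $V_{\pi_\G H}(z)$.
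\item Otherwise $G:=\pi_\G Q$ satisfies $R\subset G\subsetneq H$, so that $\pi_\HH G=H$. By \eqref{UV}, these cubes contribute at most $U_Hg^H(z)$, where
$$
g^H:=\sum_{G\in\G:\ \pi_\HH G=H}c_G1_G .
$$
\end{itemize}
We apply \eqref{weak} to the first kind, the bound $|V_{\pi_\G H}\mu|_{\ell^t}\le S$ to the second, and the dual form of \eqref{local} to the third. This yields
$$
\iint_{\Omega_H}(V\mu)^t\ud\eta\ud\si\lesssim(m+1)\int_HS^t\ud\si+\mathcal L^t\si(H)^{1/\rho}\|g^H\|_\nog^t .
$$
By H\"older's inequality, the sum in \eqref{corona} is at most a constant times
$$
\|\tilde h\|_{L^\rho(\si)}\Big[(m+1)\|S\|_{L^r(\si)}^t+\mathcal L^t\Big(\sum_H\|g^H\|_\nog^r\Big)^{t/r}\Big].
$$
Since $\sum_Hg^H=\tilde g$ and $q'\le r$, the desired bound follows from \eqref{S} and \eqref{pieces}.

\subsection*{Sharpness}
If $q<p$, the estimate $\|T\|\lesssim\T+\T^*$ fails already for scalar operators \cite[Section 3]{HHL}. A finite truncation of a scalar operator is of our form, with $\mu=1_{\R^n\times\{2^{-k}\}}$ and $k$ large.

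Let then $p\le q<s$. Take $n=1$, let $\omega$ be Lebesgue measure, and put $I_j:=[0,2^{-j})$. Let $\lambda_{I_j}:=2^j|I_j|^{-1/q}$ for $1\le j\le N$, with all other coefficients zero. Let $\mu_j:=0$ for $j\notin\{1,\dots,N\}$, and consider two choices of the remaining data:
\begin{enumerate}
\item $\si=\delta_0$ and $\mu_j=2^{-j}1_{I_j}$;
\item $\si$ is Lebesgue measure and $\mu_j=2^{-j}\big(|I_j|^{-1/r}1_{I_j}+|I_N|^{-1/r}1_{I_N}\big)$.
\end{enumerate}
In both cases $2^{-j}\le\|\mu_j\|_{L^r(\si)}\le2^{1-j}$, and it is enough to test on the intervals $I_i$, $1\le i\le N$. The triangle inequality gives
\begin{equation}\label{ex}
\|T_{I_i}f\|_{L^q(\omega)}\le4\sum_{k=i}^N\|1_{I_k}f_k\|_{L^p(\si)},\qquad
\|T_{I_i}^*1_{I_i}\|_{L^r(\si;\ell^t)}\le4\sum_{j\ge i}|I_j|^{1/q'}.
\end{equation}
Since $r>t$, H\"older's inequality shows for $k\ge i$ that
$$
\|(\varphi_{I_i})_k\|_{L^p(\si)}\le\|M_{I_i}\|_{L^r(\si)}^{r-t}\|\mu_k\|_{L^r(\si)}^{t-1}\le2^{(1+i-k)(t-1)}\|\varphi_{I_i}\|_\nof .
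$$
Hence $\T+\T^*\lesssim1$. On the other hand, let $f_j:=\si(I_N)^{-1/p}1_{I_N}$ for $1\le j\le N$, and $f_j:=0$ otherwise. Then $\|f\|_\nof=N^{1/s}$ and $Tf\ge\sum_{j=1}^N|I_j|^{-1/q}1_{I_j}$, so $\|T\|\ge N^{1/q-1/s}$.

The first choice completes the proof of (a). It satisfies \eqref{RH} for every $u$, so it also shows that $\mathcal W$ cannot be omitted in (b). The second choice satisfies \eqref{RH} with $u=p'$, $A=2$ and $m=0$. For it, \eqref{ex} and the bound $\|1_{I_k}f_k\|_{L^p(\si)}\le|I_k|^{1/p-1/s}\|f\|_{L^s(\si;\ell^s)}$ give $\mathcal W\simeq\mathcal L\lesssim1$. Thus (b) fails for $u=p'$. \qed

\section{Proof of Theorem \ref{thm:no}}\label{sec:no}

In this section $s=2$, $q=p\in(1,2)$ and $\gamma:=\frac1p-\frac12=\frac12-\frac1{p'}$. We write $[L]:=\{1,\dots,L\}$, and $|\Omega|$ is the cardinality of a finite set. We first construct a matrix example and then realize it with dyadic intervals. The construction uses a standard exponential moment estimate.

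\begin{lem}\label{lem:select}
Let $\phi_1,\dots,\phi_M$ be non-negative functions on a finite set $\Omega$, and let $b\le|\Omega|$ be a positive integer. There is $S\subset\Omega$ with $|S|=b$ such that
$$
\sum_S\phi_i\le\frac{4b}{|\Omega|}\sum_\Omega\phi_i+\log(2M)\max_\Omega\phi_i,\qquad i\in[M].
$$
\end{lem}

\begin{proof}
We may assume that $\max\phi_i=1$. Take $b$ disjoint subsets of $\Omega$, each of size at least $|\Omega|/(2b)$, and form $S$ by choosing one point from each, uniformly and independently. Since $e^x\le1+2x$ on $[0,1]$, we have $\mathbb E\exp(\sum_S\phi_i)\le\exp(4b|\Omega|^{-1}\sum_\Omega\phi_i)$. By Markov's inequality, each of the $M$ estimates fails with probability at most $1/(2M)$.
\end{proof}

\subsection*{A matrix example}
Let $Y$ be a finite set, $\beta\colon Y\times[L]\to[0,\infty)$ and $\alpha\colon[L]\times[K]\to[0,1]$. For a function $F$ on $Y\times[L]$ put
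$$
\|F\|_{p,2}:=\Big(\sum_{y\in Y}\|F(y,\cdot)\|_2^p\Big)^{1/p},\qquad PF(l):=\sum_{y\in Y}\beta(y,l)F(y,l),
$$
and define $B_\alpha\colon\ell^p(\ell^2)\to\ell^p([L]\times[K])$ by $B_\alpha F(l,i):=\alpha(l,i)PF(l)$.

\begin{lem}\label{lem:matrix}
For every $\delta>0$ there are $L,K,Y,\beta$, with $LK\ge1/\delta$, that have the following property. Let $\Theta$ and $\Xi$ be families of at most $2LK$ non-negative functions on $Y\times[L]$ and $[L]\times[K]$, respectively. Then there is $\alpha$ such that $\|B_\alpha\|\ge1$ and, for all scalars $c_\theta$ and $c_\xi$,
\begin{align}
\Big\|\Big(\sum_{\theta\in\Theta}|c_\theta B_\alpha\theta|^2\Big)^{1/2}\Big\|_p&\le\delta\Big\|\Big(\sum_{\theta\in\Theta}|c_\theta\theta|^2\Big)^{1/2}\Big\|_{p,2},\label{m1}\\
\Big\|\Big(\sum_{\xi\in\Xi}|c_\xi B^*_\alpha\xi|^2\Big)^{1/2}\Big\|_{p',2}&\le\delta\Big\|\Big(\sum_{\xi\in\Xi}|c_\xi\xi|^2\Big)^{1/2}\Big\|_{p'}.\label{m2}
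\end{align}
\end{lem}

\begin{proof}
Let $\tau$ be a large power of $2$. Put $K:=\tau^4$ and $d:=\tau^5$, and let $k$ be the least power of $\tau$ with $k^\gamma\ge\tau^4$. Let $\mathbb F$ be the field with $\tau k$ elements; note that $\tau k\ge d$. Put $L:=(\tau k)^2$ and identify $[L]$ with the plane $\mathbb F^2$. Then $\log(LK)\lesssim\log\tau$.

Let $Y$ consist of all lines in $d$ fixed directions, and let $\beta(y,l)$ be $1$ if $l\in y$ and $0$ otherwise. Each point lies on $d$ lines of $Y$, and two distinct lines share at most one point.

\emph{Choice of $\alpha$.} We may assume that $\sum_{y,l}\theta(y,l)^2=1$ for every $\theta\in\Theta$. Among the $Ld$ pairs $(y,l)$ with $l\in y$, call a pair heavy if $\theta(y,l)^2>4/\tau$ for some $\theta\in\Theta$. There are at most $2LK\cdot\tau/4=Ld/2$ heavy pairs. Hence some line $y_0$ contains at least $\tau k/2$ points $l$ for which $(y_0,l)$ is not heavy. Applying Lemma \ref{lem:select} on this set of points, we find $S\subset y_0$ with $|S|=k$ and
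\begin{equation}\label{chooseS}
\sum_{l\in S}\theta(y_0,l)^2\lesssim\frac{\log\tau}{\tau},\qquad\theta\in\Theta .
\end{equation}
Next apply Lemma \ref{lem:select} to the at most $2L^2K$ functions $\xi(l,\cdot)$ on $[K]$. Since $\|\cdot\|_1\le\tau^2\|\cdot\|_2$ on $[K]$, we find $J\subset[K]$ with $|J|=\tau^3$ and
\begin{equation}\label{chooseJ}
\sum_{i\in J}\xi(l,i)\lesssim\tau\|\xi(l,\cdot)\|_2,\qquad\xi\in\Xi,\ l\in[L].
\end{equation}
Set $\alpha:=k^{-\gamma}\tau^{-3/p}1_{S\times J}$. Then
$$
B_\alpha F(l,i)=\tau^{-3/p}1_J(i)\,DF(l),\qquad DF:=k^{-\gamma}1_SPF,
$$
and $\tau^{-3/p}1_J$ is a unit vector in $\ell^p$. For $F=1_{\{y_0\}\times S}$ we have $\|DF\|_p=k^{1/2}=\|F\|_{p,2}$, so $\|B_\alpha\|\ge1$.

\emph{Proof of \eqref{m1}.} Split $D=D_0+D_1$, where $D_0F:=k^{-\gamma}1_SF(y_0,\cdot)$. Each line $y\ne y_0$ meets $S$ at most once. H\"older's inequality therefore gives
\begin{equation}\label{D}
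\|D_0F\|_p\le\|1_SF(y_0,\cdot)\|_2,\qquad\|D_1F\|_p\le k^{-\gamma}d^{1/p'}\|F\|_{p,2}\le\tau^{-1}\|F\|_{p,2}.
\end{equation}
In particular $\|D\|\le2$. Now let $F:=(\sum_\theta|c_\theta\theta|^2)^{1/2}$. By \eqref{mink}, the left side of \eqref{m1} is at most $\|DF\|_p$. By \eqref{chooseS} and $p<2$,
$$
\|1_SF(y_0,\cdot)\|_2^2\lesssim\frac{\log\tau}\tau\sum_\theta|c_\theta|^2=\frac{\log\tau}\tau\|F\|_{2,2}^2\le\frac{\log\tau}\tau\|F\|_{p,2}^2 .
$$
Together with \eqref{D}, this gives \eqref{m1} when $\tau$ is large.

\emph{Proof of \eqref{m2}.} We have $B_\alpha^*\xi=D^*\bar\xi$, where $\bar\xi(l):=\tau^{-3/p}\sum_{i\in J}\xi(l,i)$. Let $G:=(\sum_\xi|c_\xi\xi|^2)^{1/2}$. By \eqref{chooseJ} and H\"older's inequality on $[K]$,
$$
\Big(\sum_\xi|c_\xi\bar\xi(l)|^2\Big)^{1/2}\lesssim\tau^{1-3/p}\|G(l,\cdot)\|_2\le\tau^{1-3/p+4\gamma}\|G(l,\cdot)\|_{p'}=\tau^{-1/p'}\|G(l,\cdot)\|_{p'}.
$$
Using \eqref{mink} and $\|D^*\|\le2$, we bound the left side of \eqref{m2} by $C\tau^{-1/p'}\|G\|_{p'}$. This gives \eqref{m2} when $\tau$ is large. In both steps the required size of $\tau$ depends only on $p$ and $\delta$.
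\end{proof}

\subsection*{Realization on a chain of intervals}
Let $L,K,Y,\beta$ be given and put $N:=LK$. We identify $(l,i)\in[L]\times[K]$ with $j=(l-1)K+i\in[N]$, and write $l=l(j)$. Take dyadic intervals $I_1\supset\dots\supset I_{N+1}$, each the left half of the previous one. Choose points $z_j\in I_j\setminus I_{j+1}$ and distinct points $x_y\in I_{N+1}$, $y\in Y$. For $\eps\in(0,1)$ define
\begin{equation}\label{block}
\begin{gathered}
\si:=\eps\sum_{y\in Y}\delta_{x_y},\qquad\omega:=\sum_{j=1}^N\eps^{pj}\delta_{z_j},\\
\mu(x_y,\ell(I_{lK})):=\eps^{l-1/p'}\beta(y,l),\qquad\lambda_{I_j}:=\eps^{-j-l(j)}\alpha(j),
\end{gathered}
\end{equation}
with $\mu$ and $\lambda$ zero elsewhere. Only $\lambda$ depends on $\alpha$.

In the normalized coordinates $F(y,l):=\eps^{1/p}f(x_y,\ell(I_{lK}))$ we have $\iint_{\w{I_j}}f\mu\ud\eta\ud\si=\sum_{l\ge l(j)}\eps^lPF(l)$. Hence
$$
\omega(\{z_j\})^{1/p}\,Tf(z_j)=\sum_{j'\le j}\ \sum_{l\ge l(j')}\eps^{(j-j')+(l-l(j'))}\alpha(j')PF(l).
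$$
The term with $j'=j$ and $l=l(j)$ equals $B_\alpha F(j)$, and every other term contains a positive power of $\eps$. Thus $T$ is represented by
\begin{equation}\label{BE}
B_\alpha+E,\qquad E\ge0,\quad\|E\|\le C_{L,K,Y,\beta}\,\eps,
\end{equation}
uniformly in $\alpha$. In the dual coordinates, $T^*$ is represented by $B_\alpha^*+E^*$.

\subsection*{Conclusion of the proof}
For $\kappa=1,2,\dots$ take $L,K,Y,\beta$ from Lemma \ref{lem:matrix} with $\delta=4^{-\kappa}$, and build the block \eqref{block} with $I_1=[2^{-\kappa},2^{1-\kappa})$. Choose $\eps$ so small that the bound for $\|E\|$, the total masses of the two measures and the $L^{p'}(\si;\ell^2)$-norm of $\mu$ are all at most $4^{-\kappa}$. The blocks lie over disjoint subintervals of $[0,1)$, and their sums define $\si$, $\omega$ and $\mu$.

Let $\{\theta_Q\}$ and $\{\vartheta_Q\}$ be given, and consider the block $\kappa$. The number of $Q\in\D_0$ that contain its interval $I_N$ is $N+\kappa\le2N$. Let $\Theta$ and $\Xi$ consist of the normalized coordinates of $|\theta_Q|$ and $|\vartheta_Q|$ on the block, for these $Q$. Choose $\alpha$ by Lemma \ref{lem:matrix}, and call the resulting operator $T^{(\kappa)}$. Then $\|T^{(\kappa)}\|\ge\|B_\alpha\|\ge1$.

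The localized operator $T_Q^{(\kappa)}$ vanishes unless $Q\supset I_N$, and always $|T^{(\kappa)}_Q\theta_Q|\le T^{(\kappa)}|\theta_Q|$. Using \eqref{m1} for $B_\alpha$ and \eqref{mink} for $E$, we see that $T^{(\kappa)}$ satisfies quadratic testing on $\{\theta_Q\}$ with constant $2\cdot4^{-\kappa}$. By \eqref{m2}, the same holds for its adjoint on $\{\vartheta_Q\}$.

Finally let $T:=\sum_\kappa2^\kappa T^{(\kappa)}$. By the triangle inequality, both quadratic testing constants are at most $\sum_\kappa2^{1-\kappa}=2$. By positivity, $\|T\|\ge2^\kappa$ for every $\kappa$. \qed

\section{Discussion and open problems}\label{sec:disc}

\subsection*{What changes at $p=2$}
Take $K=1$ and $\alpha\equiv1$ in \eqref{block}, where now $p\in(1,\infty)$ and $\beta$ are arbitrary. By \eqref{BE}, $\|T\|\to\|P\|$ as $\eps\to0$, and
$$
\|P\|^2=\|P^*\|^2=\sup_{\|c\|_{p'/2}\le1}\Big\|\sum_l\beta(\cdot,l)^2c_l\Big\|_{p'/2}.
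$$
This is the norm on $\ell^{p'/2}$ of an arbitrary non-negative matrix. If $p\ge2$, then $p'/2\le1$ and the norm is attained at a coordinate vector, in agreement with the theorem of \cite{HV}. If $p<2$, a criterion valid for all $\mu$ must determine, up to a constant, the norm of every non-negative matrix on $\ell^{p'/2}$ with $p'/2>1$. This explains why Theorem \ref{thm:main} involves sequences and why Theorem \ref{thm:cubes}(b) has a hypothesis on $\mu$. A related change occurs for paraproducts, where Lai and Treil \cite{LT} found that an auxiliary testing condition is needed for exponents above $2$.

\subsection*{Testing after a change of density}
The usual criterion for a non-negative matrix is Schur's test, which asks for an auxiliary weight. There is an analogous criterion for $T$ that holds for every $\mu$. Let $q=p<s$ and $1/v=1/p-1/s$. Call a function $w>0$ on $\R^{n+1}_+$ admissible if $|w|_{\ell^v}\le1$ $\si$-almost everywhere. Put $\mathrm d\nu_w:=(\mu/w)^{p'}\ud\eta\ud\si$, and let $C(w)$ be the best constant such that
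\begin{align*}
\Big\|\sum_{R\subset Q}\lambda_R\nu_w(\w R)1_R\Big\|_{L^p(\omega)}&\le C(w)\,\nu_w(\w Q)^{1/p},\\
\Big\|\sum_{R\subset Q}\lambda_R\omega(R)1_{\w R}\Big\|_{L^{p'}(\nu_w)}&\le C(w)\,\omega(Q)^{1/p'}
\end{align*}
for all $Q$ with $\lambda_Q\omega(Q)>0$.

\begin{prop}\label{prop:density}
If $q=p<s$, then $\|T\|\simeq\inf\{C(w):w\text{ admissible}\}$.
\end{prop}

\begin{proof}
Let $T^w\colon L^p(\si;\ell^p)\to L^p(\omega)$ be the operator defined with $\mu/w$ in place of $\mu$. The two inequalities above are the conditions \eqref{sawyer} for $T^w$. The second one forces $\nu_w(\w Q)<\infty$ when $\lambda_Q\omega(Q)>0$, and the proof of Theorem \ref{thm:cubes}(a) uses no other cubes. Hence $\|T^w\|\simeq C(w)$. Since $Tf=T^w(fw)$, H\"older's inequality gives $\|T\|\le\|T^w\|$.

The converse is a factorization argument of Maurey's type \cite{Mau}. Assume that $\|T\|=1$. On the positive cone of $L^1(\si;\ell^{s/p})$ define $\Psi(F):=\|T(F^{1/p})\|_{L^p(\omega)}^p$. This functional is positively homogeneous, superadditive by Minkowski's inequality, and bounded by $\|F\|$. Therefore
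$$
F\mapsto\inf_{F'\ge0}\big(\|F+F'\|-\Psi(F')\big)
$$
is a finite sublinear functional on the real space $L^1(\si;\ell^{s/p})$. By the Hahn--Banach theorem it dominates a linear functional, which has norm at most $1$ and majorizes $\Psi$ on the positive cone. The linear functional is given by some $\psi\ge0$ in the unit ball of $L^\infty(\si;\ell^{v/p})$. Take a strictly positive $\psi_0$ in the same ball and put $w^p:=(\psi+\psi_0)/2$. Then $w$ is admissible and $\|Tf\|_{L^p(\omega)}^p\le2\iint|f|^pw^p\ud\eta\ud\si$, that is, $\|T^w\|\le2^{1/p}$.
\end{proof}

\subsection*{Remaining questions}
For $q<p$, boundedness is characterized by Theorem \ref{thm:main}, but we have not given an explicit potential condition in this range. It is natural to ask for one when the functions $\mu_k$ are constant on dyadic cubes as above. One may also ask how many fixed test functions are needed for quadratic testing to work uniformly on a chain of $N$ intervals. The proof of Theorem \ref{thm:no} shows that $2N$ functions on each side are not enough.

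\end{document}
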